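\documentclass[aps,amsmath,amssymb,prb,twocolumn]{revtex4}

\newcommand{\sK}{\mathsf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DT}{\Delta^{\rm T}}

\begin{document}

\title{Localization by Rare Barriers in Coupled Luttinger Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We examine, beyond weak coupling, the metallic phase predicted for
disordered arrays of Luttinger liquids. We prove that, whenever the
Josephson couplings are irrelevant, a strong barrier across $N$
adjacent stripes stays opaque down to frequencies that are doubly
exponentially small in $N$. Such barriers are only exponentially
rare. For in-phase pinning with any unbounded amplitude distribution,
it follows rigorously that the dc conductance vanishes, even if every
vertex operator is irrelevant. A renormalization-group analysis extends
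the mechanism to random phases and finite Josephson couplings. Gaussian
disorder of any strength thus destroys the stripe metal for every
short-ranged inter-stripe interaction, and the delocalization
transition becomes a crossover. For bounded disorder, the threshold for
the mean Luttinger parameter rises from 3 to at least 4.
\end{abstract}

\maketitle

\section{Introduction}

Arrays of Luttinger liquids (LL) are among the few candidates for a
two-dimensional metal that survives disorder at zero temperature.
Forward scattering between the LLs can make both charge-density-wave
(CDW) and Josephson couplings
irrelevant.\cite{Emery,Vishwanath,Mukhopadhyay} Scheidl, Bogner, and
Emig\cite{SBE} (SBE) applied the renormalization group (RG) of
Giamarchi and Schulz\cite{GS} to such arrays. For Gaussian disorder of
finite strength they found a disordered stripe metal (DSM), which
conducts along the stripes and insulates across them. Later work
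constructed multichannel metals that are stable against all weak
perturbations,\cite{Plamadeala} or against all those up to a prescribed
order.\cite{Murthy} These results all rest on a weak-coupling stability
analysis.

Strong barriers have been studied separately, in single
LLs\cite{KF} and in multichannel systems.\cite{Yurkevich,Kagalovsky}
Closest to the present work is that of Chudnovskiy, Kagalovsky, and
Yurkevich,\cite{Chudnovskiy} who showed that a line defect crossing
\emph{all} stripes can have stable conducting and insulating fixed
points at the same time. Uncorrelated impurities never form an infinite
line, however, and a barrier of finite width may heal from its ends. In
a single chain, the rarity of a weak link and its healing length are
related by a power law, so that such links matter only at strong
disorder.\cite{Altman,Pollet}

Here we show that this competition has a different outcome in an array.
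The irrelevance of the Josephson couplings forces tunneling through the
interior of a wide barrier to be irrelevant too. While the ends heal,
the interior becomes more opaque, and the healing time grows at least
doubly exponentially with the width. Unbounded disorder, however weak,
therefore leaves many unhealed barriers within every sufficiently long
wavelength. The condition that makes the DSM insulating across the
stripes also removes its conductance along them.

The bound on the healing time is proved without any expansion, and so
is the vanishing of the conductance for in-phase pinning. The extension
to the full model of SBE is an RG derivation, in which the irrelevant
bulk couplings are treated perturbatively.

\section{General Model and Scaling Dimensions}

We use the spin-gapped model of Ref.~\onlinecite{SBE}, regularized by a
lattice of unit spacing along the stripes. The field
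$\phi_j=\Phi_j/(\sqrt2\pi)$ counts the pairs that have passed a point of
stripe $j$. After the dual fields $\Theta_j$ are integrated out, the
Gaussian action and the impurity backscattering (IBS) read
\begin{subequations}
\label{action}
\begin{align}
S^0&=\pi\sum_x\int d\tau\Big[\sum_j\frac{(\partial_\tau\phi_j)^2}{v_J}
\nonumber\\
&\qquad\qquad+\sum_{ij}\nabla\phi_i\,\tilde v_{N,i-j}\nabla\phi_j\Big],\\
S^{\rm IBS}&=\sum_{j,x}U_j(x)\int d\tau\,
\{1-\cos[2\pi\phi_j+\zeta_j(x)]\}.
\end{align}
\end{subequations}
Impurity forward scattering has been absorbed into the phases $\zeta$
by a static shift of the fields. Of the interaction we assume only that
$\tilde K(q_\perp)=\sqrt{v_J/\tilde v_N(q_\perp)}$ is continuous and
positive. We write $\sK$ for the matrix in the stripe indices with
Fourier transform $\tilde K$, and $\bar K=\int_{q_\perp}\tilde K$, where
$\int_{q_\perp}\equiv\int_{-\pi}^{\pi}dq_\perp/2\pi$.

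The amplitudes $U_j(x)\ge0$ are independent and identically
distributed. Let $P$ be the probability that one of them is at least
$U_0$. The disorder is \emph{unbounded} if $P>0$ for every $U_0$. For the
Gaussian disorder of SBE, with variance $D_\xi$, the phases are uniform
and
\begin{equation}
P=\exp(-\pi^2U_0^2/4D_\xi).
\label{P}
\end{equation}
The \emph{in-phase model} is Eq.~(\ref{action}) with $\zeta\equiv0$ and
no Josephson term. It describes commensurate pinning of random
strength.

For integer vectors $n$ and $m$ of finite support, the vertex operator
$\exp[i\sqrt2\sum_j(n_j\Phi_j+m_j\Theta_j)]$ has the dimension
\begin{equation}
\Delta(n,m)=\tfrac12\,n\cdot\sK n+\tfrac12\,m\cdot\sK^{-1}m .
\label{vertex}
\end{equation}
Josephson couplings have $n=0$ and $\sum_jm_j=0$. SBE locate the DSM by
requiring, for the renormalized parameters, that $\bar K>3$ and that all
two-stripe Josephson couplings have $\Delta>2$. A stable phase also
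needs the multi-stripe Josephson couplings to be irrelevant, because
they are generated under renormalization.\cite{Mukhopadhyay}

Let $C_j(x,\omega)$ be the connected autocorrelation of $\phi_j(x,\tau)$
at zero temperature and Matsubara frequency $\omega$. The Kubo
conductance of stripe $j$, in units of $2e^2/h$, is
\begin{equation}
g_j(x,\omega)=4\pi|\omega|\,C_j(x,\omega).
\end{equation}
The propagator of $S^0$ at coinciding $x$ is
\begin{equation}
C^0=\frac{v_J}{2\pi|\omega|\sqrt{\omega^2+4v_J\tilde v_N}}
\le\min\Big\{\frac{\tilde K}{4\pi|\omega|},\frac{v_J}{2\pi\omega^2}\Big\}.
\label{C0}
\end{equation}
In a DSM, $g$ therefore tends to the renormalized $\bar K$ as
$\omega\to0$.

A strong barrier locks $\phi_j$ to the minima of its cosine, and a
tunneling event changes the locked fields by an integer vector $m$.
Suppose that the stripes in a finite set $W$ are locked and the others
are free. The low-frequency action at the barrier is then
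$\int d\omega\,|\omega|\,\phi^\dagger\sK_W^{-1}\phi$, where $\sK_W$ is the
restriction of $\sK$ to $W$. Two opposite events at a distance $\tau$
cost $2\Delta_W(m)\ln\tau$, with the tunneling
dimension\cite{KF,Kagalovsky}
\begin{equation}
\Delta_W(m)=2\,m\cdot\sK_W^{-1}m
=\max_{w\in\mathbb R^W}\big[w\cdot m-\tfrac18\,w\cdot\sK w\big].
\label{DW}
\end{equation}
Note that $\Delta_W(m)\ge2|m|^2/\max\tilde K$. For an infinitely wide
barrier the smallest dimension is
\begin{equation}
\DT=\inf_{m\ne0}\,2\,m\cdot\sK^{-1}m .
\end{equation}

Two properties of $\DT$ are essential. First, it is controlled by the
Josephson couplings. For any $m$, let $m'$ be its translate by $k$
stripes. Then $m-m'$ is neutral, and
$\Delta(0,m-m')\to m\cdot\sK^{-1}m$ for $k\to\infty$ by the
Riemann--Lebesgue lemma. If no Josephson coupling is relevant, we thus
have
\begin{equation}
\DT\ge4 .
\label{four}
\end{equation}

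Second, $\DT$ is approached locally. If $\DT>1+2b$ with $0<b\le1$, there
is a finite $r$ such that, for integer $m$,
\begin{equation}
\Delta_W(m)\ge1+2b\quad\text{if}\quad W=[j-r,j+r],\ m_j\ne0 .
\label{local}
\end{equation}
Otherwise there would be violating vectors for $j=0$ and arbitrarily
large $r$. Their norms are bounded, so a subsequence converges on every
stripe. The limit $m$ is an integer vector with $m_0\ne0$ and finite
norm, hence of finite support. By Eq.~(\ref{DW}) it obeys
$w\cdot m-w\cdot\sK w/8\le1+2b$ for every $w$ of finite support. The
supremum over $w$ gives $\DT\le1+2b$, a contradiction.

\section{Renormalization of a Cut}
\label{sec:cut}

We say that there is an \emph{$N$-cut} at $x$ if $U_j(x)\ge U_0$ for all
$|j|\le N$. This section proves the following statement.

\emph{Let $\DT>1$. There is a constant $c>0$, and for every
$\varepsilon>0$ there are $U_0$ and $\omega_0$, such that an $N$-cut at
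$x$ in the in-phase model obeys}
\begin{equation}
g_0(x,\omega)\le\varepsilon\quad\text{for}\quad
|\omega|\ge\omega_0\exp(-e^{cN}).
\label{main}
\end{equation}
\emph{The constants depend neither on $N$ nor on the amplitudes outside
the cut.}

The proof is a multiscale induction, in the tradition of the work on
chains with inverse-square interactions.\cite{FS,FZ} Each step
multiplies the logarithm of the time scale by a fixed factor and gives
up $r$ stripes at either end of the cut. Nothing needs to be known about
the stripes that have been given up. Averages are defined with a small
mass and with the cosines confined to a large region. All estimates are
uniform as these regulators are removed.

\subsection{Gaussian Bounds}

Write $\phi(f)$ for the integral of $\phi$ against a real test function
$f$, and $\langle\cdots\rangle_0$ for the average with $S^0$. Connected
correlations of the in-phase model satisfy\cite{Ginibre,FP}
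\begin{equation}
\begin{split}
\langle\cos\phi(f);\cos\phi(f')\rangle&\ge0,\\
\langle\cosh\phi(f);\cos\phi(f')\rangle&\le0 .
\end{split}
\label{Gin}
\end{equation}
To recall the reason, write two copies of the field as $u\pm v$. Their
joint weight expands into terms $F(u)F(v)$ with positive coefficients.
The differences of $\cos$ and of $\cosh$ between the copies are
$-2\sin u\sin v$ and $2\sinh u\sinh v$. Each correlation is thus a sum of
squares with the stated sign.

By the second inequality and the symmetry $\phi\to-\phi$, switching on
the cosines can only lower exponential moments:
\begin{equation}
\ln\langle e^{\phi(f)}\rangle\le\tfrac12\langle\phi(f)^2\rangle_0 .
\label{GD}
\end{equation}

From now on all fields are taken at the position of the cut. Consider
vector-valued functions $f_a(\tau_a+t)$ that are odd in $t$ and supported
on $r_a<|t|<R_a$. To each we assign the half annulus with center $\tau_a$
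and radii $r_a,R_a$ in an auxiliary upper half plane, and the cost
\begin{equation}
\cE(f_a)=\frac18\int_0^\infty dt\;t\,f_a\cdot\sK f_a .
\end{equation}
If the half annuli are disjoint, $f=\sum_af_a$ satisfies
\begin{equation}
\ln\langle e^{\phi(f)}\rangle\le\sum_a\cE(f_a).
\label{add}
\end{equation}
Indeed, extend a smooth vector function $u(\tau)$ harmonically to the
half plane, and write $u(\tau_a+t)-u(\tau_a-t)$ as the integral of
$\nabla u$ along a semicircle. The Cauchy--Schwarz inequality gives
\[
\Big(\int d\tau\,f\cdot u\Big)^2\le8\pi\sum_a\cE(f_a)
\int\frac{d\omega}{2\pi}\,|\omega|\,u^\dagger\sK^{-1}u ,
\]
since the last integral is the Dirichlet energy of the extension.
Optimizing over $u$ yields
$\int\frac{d\omega}{2\pi}f^\dagger\sK f/|\omega|\le8\pi\sum_a\cE(f_a)$.
Equations (\ref{C0}) and (\ref{GD}) then imply Eq.~(\ref{add}).

As a special case, let $X_R$ be the difference between the time averages
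of $\phi_j$ over two adjacent intervals of length $R$. Its test function
has the cost $\bar K/16$. All moments of $X_R$ are therefore bounded
uniformly in $R$.

\subsection{Initial Scale}

We introduce times $\ell_{k+1}=M_k\ell_k$ with large integers $M_k$, and
tolerances
\begin{equation}
\delta_0=\delta/2,\qquad\delta_{k+1}=\delta_k+72M_k^{-1/2}.
\label{delta}
\end{equation}
The $M_k$ will be chosen such that all $\delta_k\le\delta<1/4$. The
multiples of $\ell_k$ are the \emph{nodes} of level $k$, and the intervals
between them are its \emph{cells}. A node on stripe $j$ is \emph{quiet} if
the averages of $\phi_j$ over the two adjacent cells lie within
$\delta_k$ of the same integer. Otherwise it is \emph{active}. Let
$\chi^k_j(\tau)$ be 1 for an active node and 0 for a quiet one.

We first show that, for any $\rho>0$, a suitable choice of $\ell_0$ and
$U_0$ gives
\begin{equation}
\Big\langle\prod_{a=1}^n\chi^0_{j_a}(\tau_a)\Big\rangle\le\rho^n
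\label{base}
\end{equation}
whenever $|j_a|\le N$ and the intervals
$I_a=(\tau_a-\ell_0,\tau_a+\ell_0)$ are disjoint. Let $\cF_a$ be the mean
of $|\phi_{j_a}(\tau)-\phi_{j_a}(\tau')|$ over $I_a\times I_a$, and $\cV_a$
the mean of $1-\cos2\pi\phi_{j_a}$ over $I_a$. We have
$1-\cos2\pi z\ge8z^2$ for $|z|\le1/2$. Hence there is an integer whose
mean distance from $\phi_{j_a}$ on $I_a$ is at most
$\cF_a+\sqrt{\cV_a/8}$. An active node thus requires $\cF_a>\delta_0/4$
or $\cV_a>\delta_0^2/2$.

The second bound in Eq.~(\ref{C0}) is the spectrum of independent
Brownian motions. Jensen's inequality, $e^{|z|}\le e^z+e^{-z}$, and
Eq.~(\ref{GD}) therefore give
$\langle e^{\lambda\sum_a\cF_a}\rangle\le(2e^{\lambda^2v_J\ell_0/2\pi})^n$.
With the optimal $\lambda$,
\begin{equation}
{\rm Prob}(\text{all }\cF_a>\delta_0/4)\le
\big(2e^{-\pi\delta_0^2/(32v_J\ell_0)}\big)^n .
\label{F}
\end{equation}

For the other alternative, set $\lambda=2\ell_0U_0$. Let
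$\langle\cdots\rangle'$ be the average in which the amplitude on stripe
$j_a$ is lowered by $U_0$ during $I_a$. All amplitudes remain
non-negative, and $e^{-\lambda\cV_a}$ is a positive superposition of
cosines. The first inequality in Eq.~(\ref{Gin}) gives
\[
\big\langle e^{\lambda\sum_a\cV_a}\big\rangle^{-1}
=\big\langle e^{-\lambda\sum_a\cV_a}\big\rangle'
\ge\prod_a\big\langle e^{-\lambda\cV_a}\big\rangle_0 .
\]
Each factor is at least $\pi_0e^{-\lambda\delta_0^2/4}$, where $\pi_0$ is
the Gaussian probability of $\cV_a\le\delta_0^2/4$. For small $\ell_0$
this probability stays positive as the mass is removed, since $\phi$
becomes uniform modulo 1 and varies by $O(\sqrt{\ell_0})$ over $I_a$. It
follows that
\begin{equation}
{\rm Prob}(\text{all }\cV_a>\delta_0^2/2)\le
\big(e^{-\ell_0U_0\delta_0^2/2}/\pi_0\big)^n .
\label{V}
\end{equation}
Among $n$ active nodes, at least half realize the same alternative, and
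there are $2^n$ assignments of alternatives. Choosing first $\ell_0$
small and then $U_0$ large in Eqs.~(\ref{F}) and (\ref{V}) proves
Eq.~(\ref{base}).

\subsection{Recursion}

Tunneling events at different times are not independent. We therefore
propagate bounds on the functions $\chi$ themselves. Fix $\nu>1$. A
\emph{witness} is a product
\begin{equation}
Y=\prod_ae^{\phi(f_a)-\nu\cE(f_a)}\prod_{a'}\frac{\chi^0_{j_{a'}}(\tau_{a'})}{p_0},
\qquad p_0=\rho^{1-1/\nu},
\end{equation}
in which the half annuli are disjoint, the intervals $I_{a'}$ are
disjoint, and $|j_{a'}|\le N$. H\"older's inequality with exponent $\nu$,
together with Eqs.~(\ref{add}) and (\ref{base}), shows that
$\langle Y\rangle\le1$. A witness lies in a half disk if all its half
annuli and intervals do. The product of two witnesses lying in disjoint
half disks is again a witness.

We prove by induction that, for $|j|\le N-kr$,
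\begin{equation}
\chi^k_j(\tau)\le\sum_\alpha c_\alpha Y_\alpha,\qquad
c_\alpha\ge0,\qquad\sum_\alpha c_\alpha\le p_k ,
\label{ind}
\end{equation}
with witnesses in the half disk of radius $3\ell_k$ around $\tau$. In
particular, a node is active with probability at most $p_k$. For $k=0$
the claim holds by definition.

Suppose that the node $\tau$ of level $k+1$ is active on stripe $j$.
Consider the nodes of level $k$ within $2\ell_{k+1}$ of $\tau$, on the
stripes $W=[j-r,j+r]$. At least one of the following events occurs.

(a) Two of these nodes are active and at least $6\ell_k$ apart in time.

(b) At one of these nodes on stripe $j$, the two cell averages differ by
more than $\sqrt{M_k}$.

(c) Stripe $j$ has an active node $\tau'$ with
$|\tau'-\tau|<\ell_{k+1}$. On the cells at distances between $6\ell_k$
and $\ell_{k+1}$ from $\tau'$, the averages on all stripes of $W$ lie
within $\delta$ of an integer vector $n^+$ to the right and $n^-$ to the
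left. The difference $m=n^+-n^-$ has $m_j\ne0$.

To see this, assume that (a) and (b) fail. An active node $\tau'$ as in
(c) must exist, or else $\tau$ would be quiet. Since (a) fails, all
considered nodes at distance at least $6\ell_k$ from $\tau'$ are quiet,
which defines $n^\pm$. Suppose that $m_j=0$. Then all cell averages on
stripe $j$ lie within $\delta_k$ of $n_j^+$, except for at most 12 next
to $\tau'$. Since (b) fails, these deviate by at most
$\delta_k+6\sqrt{M_k}$. By Eq.~(\ref{delta}), $\tau$ would again be quiet.
Hence $m_j\ne0$.

We now bound the indicator of each event by witnesses. Below, $A$
denotes constants that depend only on $\tilde K$, $b$, $r$, and $\nu$.

In case (a), the two half disks of radius $3\ell_k$ are disjoint. We
multiply the two bounds (\ref{ind}) and sum over the pairs of nodes. The
coefficients add up to at most $AM_k^2p_k^2$.

In case (b), we bound the indicator by
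$\sum_\pm\exp(\pm X_{\ell_k}-\sqrt{M_k})$ and sum over the nodes. The
coefficients add up to at most $AM_ke^{-\sqrt{M_k}}$.

In case (c), fix $\tau'$ and $m$ and put $w=(4/\nu)\sK_W^{-1}m$. Let
$f=\pm w/(i\ell_k)$ on the $i$th cell to the right and to the left of
$\tau'$, respectively, for $7\le i\le M_k$. With
$h=\sum_{i=7}^{M_k}i^{-1}\ge\ln(M_k/7)$ we have
$\cE(f)\le h\,w\cdot\sK w/8$. On the event (c), moreover,
$\phi(f)\ge h\,(w\cdot m-2\delta\sum_i|w_i|)$. Therefore
\begin{align}
\phi(f)-\nu\cE(f)&\ge h\Big[\frac{\Delta_W(m)}{\nu}-2\delta\sum_i|w_i|\Big]
\nonumber\\
&\ge h\,\frac{1+b}{1+2b}\,\Delta_W(m).
\label{gain}
\end{align}
The last step holds for all $m$ once $\nu$ is close enough to 1 and
$\delta$ is small enough, because
$\sum_i|w_i|\le A|m|\le A|m|^2$ and $\Delta_W(m)\ge2|m|^2/\max\tilde K$.
The indicator of (c) is thus at most
\[
e^{-h\frac{1+b}{1+2b}\Delta_W(m)}\;e^{\phi(f)-\nu\cE(f)}\,\chi^k_j(\tau').
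\]
Insert Eq.~(\ref{ind}) for the last factor. The new half annulus has
inner radius $6\ell_k$ and surrounds the old half disk, so each term is a
multiple of a witness. The sum over $m$ is a convergent Gaussian sum,
and by Eq.~(\ref{local}) it is at most $Ae^{-(1+b)h}$ for $h\ge1$. There
are fewer than $2M_k$ choices of $\tau'$.

All witnesses constructed in the three cases lie within $3\ell_{k+1}$ of
$\tau$. This proves Eq.~(\ref{ind}) at level $k+1$, with
\begin{equation}
p_{k+1}=A\big[M_k^{-b}p_k+M_k^2p_k^2+M_ke^{-\sqrt{M_k}}\big].
\label{rec}
\end{equation}

Now choose $M_{k+1}=\lfloor M_k^{1+b/5}\rfloor$ and $p_0=M_0^{-4}$. For
large $M_0$, Eq.~(\ref{rec}) gives inductively
\begin{equation}
p_k\le M_k^{-4},\qquad\ln M_k\ge(1+b/6)^{k+1},
\label{sol}
\end{equation}
since $3AM_k^{-4-b}\le M_{k+1}^{-4}$. A large $M_0$ also ensures
$\delta_k\le\delta$. The parameters are fixed in the order $b$, $r$, $\nu$,
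$\delta$, $M_0$, $\ell_0$, $U_0$, and none of them depends on $N$.

\subsection{Conductance}

Let $k\le N/r$, and let $R\le\ell_{k+1}$ be a multiple of $\ell_k$. Except
with probability $2M_kp_k$, all nodes of level $k$ in $(-R,R)$ on stripe
0 are quiet, and then $|X_R|\le2\delta$. For large $M_0$,
\begin{equation}
\langle X_R^2\rangle\le4\delta^2+\big(2M_k^{-3}\langle X_R^4\rangle\big)^{1/2}
\le5\delta^2 .
\end{equation}
By the Lehmann representation, $C_0(x,\omega)$ decreases with
$|\omega|$. Hence
\begin{align}
\langle X_R^2\rangle&=\int\frac{d\omega}{2\pi}\,C_0(x,\omega)
\frac{16\sin^4(\omega R/2)}{(\omega R)^2}\nonumber\\
&\ge c_1\,C_0(x,1/R)/R
\end{align}
with a numerical constant $c_1>0$.

For $\ell_k\le1/|\omega|\le\ell_{k+1}$ there is an admissible $R$ between
$1/|\omega|$ and $2/|\omega|$. It yields
$g_0(x,\omega)\le40\pi\delta^2/c_1$. For $|\omega|\ge1/\ell_0$,
Eqs.~(\ref{C0}) and (\ref{GD}) give $g_0\le2v_J\ell_0$. Both bounds are
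below $\varepsilon$ for small $\delta$ and $\ell_0$. Using Eq.~(\ref{sol})
at $k=\lfloor N/r\rfloor$, we arrive at Eq.~(\ref{main}) with
$\omega_0=1/\ell_0$ and $c=r^{-1}\ln(1+b/6)$.

\section{Phase Diagrams}

We first draw the consequences that hold for every interaction, and
then turn to two specific models.

\subsection{General Topology}

Consider first the \emph{in-phase model} with unbounded disorder and
$\DT>1$. Let $x_N$ be the distance from the origin to the nearest
$N$-cut. Such cuts occur independently with probability $P^{2N+1}$ per
site. By the Borel--Cantelli lemma, almost surely
$x_N\le NP^{-2N-1}$ for all large $N$. At frequency $\omega$,
Eq.~(\ref{main}) requires only
$N=\lceil c^{-1}\ln\ln(\omega_0/|\omega|)\rceil$, so that
\begin{equation}
x_N\le NP^{-3}\,[\ln(\omega_0/|\omega|)]^{2|\ln P|/c}.
\label{xN}
\end{equation}
Opaque cuts are thus separated by a power of the \emph{logarithm} of the
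wavelength.

By Eq.~(\ref{GD}), the spectral density of $\phi_0(0)-\phi_0(x)$ is at
most its Gaussian value, which does not exceed
$|x|/(2\pi\min\tilde v_N)$. It follows that
\begin{equation}
g_0(0,\omega)\le2\varepsilon+\frac{4|\omega|\,x_N}{\min\tilde v_N}.
\label{spread}
\end{equation}
The last term vanishes as $\omega\to0$, and $\varepsilon$ is arbitrary. We
have proved that, almost surely and for all $j$ and $x$,
\begin{equation}
\lim_{\omega\to0}g_j(x,\omega)=0 .
\label{zero}
\end{equation}
This holds however weak the typical disorder is, however thin its tail,
and however large the dimension of backscattering.

For \emph{random phases and finite Josephson couplings} we use the RG and
argue by contradiction. Suppose that the system lies inside a DSM phase.
It then flows to a Gaussian fixed point, whose Luttinger function we
again call $\tilde K$. All bulk vertex couplings decay at least as
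$e^{-yl}$, with some $y>0$, at the length scale $e^l$. By
Eq.~(\ref{four}), $\DT>1$.

A cut contains one cosine per stripe, so its phases can be removed by
constant shifts of the $\phi_j$. Section~\ref{sec:cut} therefore applies
to a cut embedded in the fixed-point theory. It remains to add the
effect of the irrelevant couplings on the dimensionless tunneling
amplitudes $t_m$. IBS and CDW terms commute with all $\phi_j$. They
cannot generate tunneling and only shift its dimension. Josephson terms
let pairs bypass the cut and act as a source. To leading order,
\begin{equation}
\frac{dt_m}{dl}=\big[1-\Delta_m+O(e^{-yl})\big]t_m+O(e^{-yl}).
\label{flow}
\end{equation}
Operators at the cut that move net charge between stripes contribute
only to the source. They contain the part of $\Theta$ that is even about
the cut, which decouples from it, so their dimension is at least that of
a bulk Josephson coupling.

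In Eq.~(\ref{flow}), $\Delta_m\ge0$ always. By Eq.~(\ref{local}),
$\Delta_m\ge1+2b$ as long as the $2r+1$ stripes around one with
$m_j\ne0$ are locked. Fix $0<a<\min(b,y)$, and call a stripe closed at
scale $l$ if all amplitudes that transfer charge on it are below
$e^{-al}$. A large $U_0$, independent of $N$, closes the whole cut at a
scale $l_0$ where the bulk is already near its fixed point.

Suppose that the stripes $|j|\le n$ are closed at $l$. Up to
$l'=(1+a/2)l$ their amplitudes can grow at most to order $e^{-al/2}$, so
they all remain locked. During this interval the amplitudes on the
stripes $|j|\le n-r$ decay at the rate $2b$ or follow the source. These
stripes are therefore closed at $l'$. Iteration shows that the center is
closed up to
\begin{equation}
l=l_0\,(1+a/2)^{\lfloor N/r\rfloor}.
\end{equation}
This is Eq.~(\ref{main}) with a different $c$.

The counting in Eq.~(\ref{xN}) is unchanged. The number of closed cuts
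per wavelength on each stripe diverges as $\omega\to0$, whereas it would
have to vanish at a Gaussian fixed point. \emph{For unbounded disorder
there is thus no DSM phase}, for any $\tilde K$. This includes Gaussian
disorder at every $D_\xi>0$.

An exact inequality supports the treatment of the random phases. For the
action (\ref{action}) with uniform phases and any fixed amplitudes,
Eq.~(\ref{GD}) remains true on average:
\begin{equation}
\overline{\ln\langle e^{\phi(f)}\rangle}\le\tfrac12\langle\phi(f)^2\rangle_0 .
\label{avg}
\end{equation}
Completing the square leaves a ratio $Z[\zeta+u(\tau)]/Z[\zeta]$ of
partition functions, with a non-random shift $u$. H\"older's inequality
for traces bounds $\ln Z[\zeta+u(\tau)]$ by the time average of its
values for static shifts. Each of these has the same disorder average as
$\ln Z[\zeta]$, by the usual statistical symmetry.\cite{Schulz} In
particular, the step leading to Eq.~(\ref{spread}) holds on average at
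any disorder strength. Section~\ref{sec:cut} needs Eq.~(\ref{GD}) sample
by sample, which is why the random-phase result relies on
Eq.~(\ref{flow}).

For \emph{bounded disorder} with random phases, single sites cannot
provide a large $U_0$. However, a patch on which the phases are nearly
aligned acts as a commensurate potential of dimension $\bar K/2$. For
$\bar K<4$ this potential is relevant, and tunneling through the patch
decreases exponentially with its length. A patch of sufficient fixed
length across $2N+1$ stripes is therefore a cut, and its probability is
again exponential in $N$. The same RG argument then excludes the DSM for
$3<\bar K<4$. If instead all dimensions (\ref{vertex}) exceed 2, weak
bounded couplings decay whatever their spatial pattern, and no cuts
form.

\subsection{Crossover Scale}

For weak Gaussian disorder, $c$ and $U_0$ do not depend on $D_\xi$.
Metallic behavior ends at the latest when the spacing (\ref{xN}) falls
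below the wavelength. With Eq.~(\ref{P}), the corresponding length obeys
\begin{equation}
\ln L_*\lesssim D_\xi^{-1}\ln(1/D_\xi),
\label{L1}
\end{equation}
up to a factor that depends on the interaction.

A stronger bound holds if cuts of finite width never heal. This is
decided by the geometric mean
\begin{equation}
K_g=\exp\int_{q_\perp}\ln\tilde K(q_\perp).
\end{equation}
For a block $W$ of $n$ adjacent stripes we claim that
\begin{equation}
\min_{m\ne0}\Delta_W(m)\le\frac2{K_g},\qquad
\lim_{n\to\infty}\min_{m\ne0}\Delta_W(m)=\frac2{K_g}.
\label{Kg}
\end{equation}
Let $\sigma_s$ be the minimum of $w\cdot\sK w$ over real $w$ supported on
$\{0,\dots,s\}$ with $w_0=1$. Szeg\H{o}'s theorem\cite{Szego} states that
$\sigma_s$ decreases to $K_g$. By Eq.~(\ref{DW}), tunneling on an
outermost stripe has the dimension $2/\sigma_{n-1}$, which proves the
inequality. A minimizing $m$ consequently has at most
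$\max\tilde K/K_g$ nonzero entries. As $n\to\infty$, one of them must
border a run of $s\to\infty$ zeros. Restricting $w$ in Eq.~(\ref{DW}) to
these $s+1$ stripes gives $\Delta_W(m)\ge2/\sigma_s$, which proves the
limit.

For $K_g>2$, tunneling at the ends of every cut is relevant, and it is
the slowness of healing that destroys the metal. For $K_g<2$, some
finite block has $\Delta_W(m)>1$ for all $m\ne0$. The induction of
Sec.~\ref{sec:cut} can then use this block as $W$ at every step, and no
stripes are given up. Equation (\ref{main}) holds at all frequencies for
a fixed $N$, and Eq.~(\ref{L1}) improves to
\begin{equation}
\ln L_*\lesssim D_\xi^{-1}.
\label{L2}
\end{equation}

\subsection{Model A}

SBE obtain the DSM in their model A, which goes back to
Refs.~\onlinecite{Vishwanath,Mukhopadhyay}. Writing $\Delta_0$ for its
parameter $\Delta$, with $0<\Delta_0<1$, it can be expressed as
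\begin{equation}
\frac{\kappa}{\tilde K}=\Delta_0+\frac{\lambda_2}{2}
\big|1-2z\cos q_0+z^2\big|^2,\qquad z=e^{iq_\perp},
\end{equation}
where $\lambda_2=(1-\Delta_0)/(1+2\cos^2q_0)$. The product of
$\sum_jm_jz^j$ with the quadratic polynomial has nonzero integers as its
first and last coefficients. Parseval's identity gives
\begin{equation}
\DT\ge\frac{2(\Delta_0+\lambda_2)}{\kappa}\ge\frac2{3\kappa}.
\end{equation}
The Josephson coupling between third neighbors has the dimension
$1/\kappa$, and its irrelevance alone implies $\DT>4/3$. The condition
$\DT>1$ is thus met in the entire DSM region of Ref.~\onlinecite{SBE},
without any appeal to multi-stripe couplings.

The zeros of the quadratic polynomial lie on the unit circle, so that
$K_g\le2\kappa/\lambda_2$. The Josephson couplings between first and
second neighbors have the dimensions $(1+2\lambda_2\cos q_0)/\kappa$ and
$(1-\lambda_2/2)/\kappa$. If both exceed 2, then
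\begin{equation}
K_g<\lambda_2^{-1}+\min\{2\cos q_0,-\tfrac12\}.
\end{equation}
For the value $\Delta_0=10^{-3}$ used by SBE, this gives $K_g<2$ for all
$0.18\pi\le q_0\le\pi$. At their point $q_0=0.85\pi$ it gives $K_g<0.81$.
In this range sufficiently wide cuts are permanent, and Eq.~(\ref{L2})
applies.

\subsection{A Model without Relevant Operators}

The rigorous result (\ref{zero}) cannot be attributed to an overlooked
weak-coupling instability. To show this, consider the finite-range
interaction defined by
\begin{equation}
\tilde K^{-1}=\tfrac15\big(\epsilon+|1+z|^{40}\big).
\end{equation}
For $\epsilon\to0$ one has $K_g\to5$, and we fix $\epsilon>0$ such that
$K_g>4$. The modulus of a nonzero integer polynomial has geometric mean
at least 1 on the unit circle. Jensen's inequality therefore gives
$n\cdot\sK n\ge K_g$ for all $n\ne0$. By Descartes' rule of signs, a nonzero
polynomial divisible by $(1+z)^{20}$ has at least 21 terms. Hence
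$m\cdot\sK^{-1}m\ge21/5$ for all $m\ne0$.

Every vertex operator (\ref{vertex}) of this model thus has a dimension
above 2, and tunneling at the ends of every finite cut is relevant.
Nevertheless $\DT\ge42/5$, so that unbounded in-phase disorder makes the
conductance vanish.

\section{Discussion and Summary}

In summary, the stability of a stripe metal is not decided by the
scaling dimensions of weak perturbations alone. Irrelevant Josephson
couplings imply $\DT\ge4$. Already for $\DT>1$, the healing time of a cut
grows at least doubly exponentially with its width, while its
probability falls only exponentially. For Gaussian impurities, the
transition between the localized phase and the DSM is therefore replaced
by a crossover. A true DSM requires bounded disorder and $\bar K\ge4$.

There is no conflict with delocalization in a single chain.\cite{GS}
There $K>3$ implies a tunneling dimension $2/K<1$, and every barrier
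heals in a time that is a power of its transmission. The argument does
extend to three-dimensional arrays. Intervals of stripes become squares,
and the probability $P^{(2N+1)^2}$ of a cut is still much larger than any
power of $\omega$.

Equations (\ref{main}), (\ref{zero}), (\ref{avg}), and (\ref{Kg}) are
rigorous for the models stated. The conclusions for random phases and
finite Josephson couplings rest on the flow equation (\ref{flow}). They
have the status of an RG derivation, as does the prediction that they
correct. In that case we have shown that the metallic fixed point is not
reached. We expect the final state to be an insulator of weakly linked
segments, in line with Eq.~(\ref{zero}), but we have not analyzed it.

The barrier strength $U_0$ has not been optimized, and Eqs.~(\ref{L1})
and (\ref{L2}) are only upper bounds. For weak disorder $L_*$ may exceed
the size of any sample. The correlations derived by SBE should then
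remain the appropriate description on the accessible scales.

\end{document}
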